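# Rational invariant tori and the full spectral band for non-selfadjoint operators on the flat torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $-h^2\Delta+i\varepsilon q(x,hD)$ on the flat two-torus, where $q$ is a generic first order operator with trigonometric polynomial coefficients and $h^{2-\delta}\le\varepsilon\le\beta_0h$. All eigenvalues across the spectral band are determined modulo an arbitrary power of $h$. Those produced by rational tori accumulate on graphs in the complex plane, and we find these graphs, the density of eigenvalues on them, and the quantization conditions. For the damped wave equation this gives exact asymptotics, of order $\lambda^{3/2}$, for the number of eigenfrequencies deviating from the mean damping.

**Keywords and Phrases:** Non-selfadjoint, rational torus, pseudospectrum, Hill equation, complex WKB method, damped wave equation.

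## 1 Introduction

The eigenvalues of a small non-selfadjoint perturbation $p(x,hD)+i\varepsilon q(x,hD)$ of a selfadjoint operator lie in a band of width $O(\varepsilon)$, limited by the long time averages of $q$ along the Hamilton flow of $p$ [Le], [Sj]. In dimension two, for analytic and completely integrable $p$, one may hope to compute them individually. This was done for the eigenvalues attached to Diophantine tori in [HSV], and a Weyl law for the imaginary parts followed in [HS2].

Rational tori are harder. Averaging along their closed orbits leaves operators of the form $(\tilde hD_s)^2+iV(s)$, $\tilde h=h/\sqrt\varepsilon$, whose resolvents may be as large as $e^{C/\tilde h}$. Errors of size $O(h^\infty)$ can then no longer be discarded. In [HS1], Hitrik and Sjöstrand obtained an upper bound on the number of the corresponding eigenvalues. In [HS3] they computed numerically the spectrum of
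$$P_\varepsilon=-h^2\Delta+i\varepsilon\big(q_0(x)+q_1(x)\cdot hD\big)\quad\text{on }\mathbf T^2=\mathbf R^2/2\pi\mathbf Z^2,\tag{1.1}$$
with trigonometric polynomial coefficients. They found a "centipede", with a body at the level of the torus averages of $q$ and legs coming from rational tori. For general integrable systems and $\varepsilon$ near $h$, they determined a bounded number of eigenvalues at the tip of each extremal leg. The rest of the legs was left open in [HS3, Section 8]. The other results of this type known to us are either local near a critical value [HZ], [ABM], or one-dimensional [GS], [ST], [KO].

Here we determine the whole centipede for the operators (1.1), when $\varepsilon$ is at most a small constant times $h$. Roughly speaking, the result is as follows; see Theorems 2.1 and 2.2. Modulo any power of $h$, the spectrum is the union of the spectrum of a Birkhoff normal form and the spectra of a family of Hill operators. The eigenvalues of a Hill operator coming from a rational torus with averaged perturbation $V$ lie near a translate of $\varepsilon\,\mathrm{supp}\,\Delta\Phi$. After rescaling, their density is $(2\pi\tilde h)^{-1}\Delta\Phi$, where
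$$\Phi(w)=\inf_\gamma\int_\gamma\big|\mathrm{Re}\big(\sqrt{iV(s)-w}\,ds\big)\big|.\tag{1.2}$$
The infimum is over closed curves in the complexified circle that are homotopic to the real one. The description holds along the entire legs, at their junctions, and where they run through the body.

Several ideas are borrowed. Playing tunneling against resolvent growth comes from [HS1], and exponentially accurate averaging goes back to Neishtadt [Ne]. Resonant zones, gauge transforms and directional Hill operators are familiar from selfadjoint periodic problems [FKT], [Ve], [PS]. The Appendix uses the coordinates of Fock and Goncharov [FG] on the WKB triangulations of Gaiotto, Moore and Neitzke [GMN]; see also [Al].

## 2 Statement of the main results

### 2.1 General assumptions

Let $q(x,\xi)=q_0(x)+q_1(x)\cdot\xi$, where $q_0$ and the components of $q_1$ are real trigonometric polynomials, and let $\bar q(\xi)$ be the mean of $q$ over $\mathbf T^2$. We fix $\delta>0$ and assume that
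$$h^{2-\delta}\le\varepsilon\le\beta_0h.\tag{2.1}$$
We write $\beta=\varepsilon/h$, $\tilde h=h/\sqrt\varepsilon$ and $\Omega_a=\{|z-1|<ah\}$. For small $\beta_0$ the disc $\Omega_1$ covers the full width of the band. Other positive energies are reduced to $1$ by rescaling $h$, $\varepsilon$ and $q_1$.

To include damped waves, we study the family
$$A(z)=-h^2\Delta+i\varepsilon\mu(z)\,q(x,hD)-z,$$
where $\mu=1+O(h)$ is holomorphic in $\Omega_2$. The eigenvalues of such a family are the points where it is not invertible, counted with algebraic multiplicity. For $\mu=1$ they are the eigenvalues of $P_\varepsilon$.

### 2.2 Assumptions related to the rational tori

A unit vector $\omega$ is *resonant* if it is orthogonal to a non-zero frequency of $q_0$ or $q_1$. There are finitely many such vectors. Choose a primitive $m=m_\omega\in\mathbf Z^2$ orthogonal to $\omega$, and put
$$s=x\cdot m/|m|,\qquad t=x\cdot\omega,\qquad T=2\pi/|m|.$$
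Let $\langle\cdot\rangle$ denote the average in $t$. The average of $q$ over the closed orbits of the torus $\xi=\omega$ is the $T$-periodic function $V_\omega(s)=\langle q_0+q_1\cdot\omega\rangle$. We assume, for every resonant $\omega$, that
$$V_\omega\text{ has only nondegenerate critical points in }\mathbf C/T\mathbf Z,\text{ with distinct critical values.}\tag{2.2}$$
This holds for generic $q$ of a given degree. We define $\Phi=\Phi_\omega$ by (1.2) when $w$ is not a critical value of $iV_\omega$.

Given a large constant $L$, put $r_0=1/(L\log(1/h))$. A *near line* is a non-empty set $\Gamma=\{k\in\mathbf Z^2;\ hk\cdot\omega=\eta\}$, with $\omega$ resonant, $\eta>0$ and $|1-\eta^2|\le r_0^2$. To it we attach the number
$$r=(|1-\eta^2|+h)^{1/2}$$
and the space $\mathcal H_\Gamma\simeq\ell^2(\Gamma)$ of Floquet periodic functions spanned by $e^{ik_ss}$, $k\in\Gamma$, where $k_s=k\cdot m/|m|$. In Section 4 we construct, by a convergent iteration, a Hill operator on $\mathcal H_\Gamma$,
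$$H_\Gamma(z)=(hD_s)^2+l_1(s,z)hD_s+l_0(s,z)+\eta^2-z,\qquad l_0=i\varepsilon V_\omega+O(\varepsilon r^2),\quad l_1=O(\varepsilon).\tag{2.3}$$

### 2.3 The main results

**Theorem 2.1.** *Assume (2.2). There exists $\beta_0>0$ such that the following holds for every $\delta>0$ and $N$, if $L$ is large enough, $h$ is small enough, and (2.1) holds. Let $A_{\mathcal B}(z)$ be the Birkhoff normal form of Section 6, a finite matrix indexed by a set $\mathcal B$ of lattice points off the near lines. Then there is a bijection $b$, with*
$$b(z)-z=O(h^N),$$
*between the eigenvalues of $A$ and the union of the eigenvalues of $A_{\mathcal B}$ and of all the $H_\Gamma$. More precisely, $b$ maps a part of the first collection onto a part of the second, and both parts contain all the points lying in $\Omega_1$.*

The matrix $A_{\mathcal B}$ gives the body. Its diagonal entries are
$$|hk|^2+i\varepsilon\bar q(hk)-z+O\big(\varepsilon h\log^{O(1)}(1/h)\big).$$
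It is diagonal except for one-dimensional blocks near finitely many non-resonant rational directions, where its off-diagonal part is $O(\varepsilon^2)$.

The legs are described by the next result, in which the eigenvalues of $H_\Gamma$ are written as $z=\eta^2+\varepsilon w$.

**Theorem 2.2.** *Let $\omega$ be resonant and $V=V_\omega$. Under the same assumptions, we have:*

(i) *$\Phi$ extends to a continuous subharmonic function on $\mathbf C$. Put $\nu_\omega=\Delta\Phi/2\pi$ and $\Sigma=\mathrm{supp}\,\nu_\omega$. Then $\Sigma$ contains $i\min V$ and $i\max V$. Away from the critical values of $iV$, it is locally contained in finitely many analytic arcs.*

(ii) *Let $K$ be compact, and consider the near lines with $\eta^2+\varepsilon K\subset\Omega_1$. If $K\cap\Sigma=\emptyset$, then no $w$ lies in $K$ when $h$ is small. If $\varphi$ is continuous with support in $K$, then $\tilde h\sum_w\varphi(w)\to\int\varphi\,d\nu_\omega$ as $h\to0$, uniformly in $\Gamma$ and $\varepsilon$.*

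(iii) *There is a constant $M_0$ such that near each non-critical $w_0$ with $|w_0|\le M_0$, the eigenvalues are the solutions of*
$$\sum_{e\in\mathcal E}\ \prod_{j=1}^n\exp\Big(e_j\Big(\frac{Z_j(w)}{\tilde h}+O(\tilde h)\Big)\Big)=\pm2\cos\vartheta,\qquad\vartheta=Tk_s+O(\beta).\tag{2.4}$$
*The $Z_j$ are integrals of $\sqrt{iV-w}\,ds$ between turning points, and $\mathcal E\subset\{\pm1\}^n$. Both are determined by $V$ and $w_0$, and $\Phi=\max_{\mathcal E}\mathrm{Re}\sum e_jZ_j$.*

*Suppose that $\Phi(w_0)>0$ and that exactly two $e$ are maximal at $w_0$. The two sums then differ by $2i\int_a^{a'}\sqrt{w-iV}\,ds$, for two turning points $a,a'$. If this action has non-zero derivative at $w_0$, the eigenvalues are*
$$z=\eta^2+\varepsilon w_k+O(h^2),\qquad\int_{a(w_k)}^{a'(w_k)}\sqrt{w_k-iV(s)}\,ds=\pi\tilde h\Big(k+\frac12\Big),\quad k\in\mathbf Z.\tag{2.5}$$

(iv) *For $|w|\ge M_0$, the eigenvalues are the solutions of $\cos\phi=\cos\vartheta+O(1/|\phi|)$, where $\phi=\tilde h^{-1}\int_0^T\sqrt{w-iV+O(r^2)}\,ds$.*

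For the damped wave equation on $\mathbf T^2$, all but a density zero set of eigenfrequencies approach the mean damping [Sj]. Counting the others is the deviation problem studied in [An] for negatively curved manifolds; see also the computations in [AL].

**Corollary 2.3.** *Let $q=q_0$ have mean zero and satisfy (2.2). Let $a=a_0+\beta q_0/2$, with $a_0\in\mathbf R$ and $\beta>0$ small and fixed. Let $\tau$ run through the eigenvalues of $-\Delta+2i\tau a-\tau^2$. If $\varphi$ is continuous and vanishes near $0$, then as $\lambda\to\infty$,*
$$\sum_{0<\mathrm{Re}\,\tau\le\lambda}\varphi\Big(\frac{2(\mathrm{Im}\,\tau-a_0)}\beta\Big)=\Big(\frac{2\sqrt\beta}3\sum_\omega|m_\omega|\int\varphi(\mathrm{Im}\,w)\,d\nu_\omega(w)+o(1)\Big)\lambda^{3/2}.$$

*Remark.* The eigenvalues (2.5) are spaced by $h\sqrt\varepsilon\gg h^2$, so that they are resolved individually. For $V=\cos s$, the limit set $\Sigma$ is the Y-shaped graph studied in [GS].

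*Remark.* Our results do not contain the theorem of [HS3], which treats general integrable systems and some $\varepsilon\gg h$. We do not know whether the description of the entire legs persists when $\varepsilon/h$ is large.

The paper is organized as follows. After an outline in Section 3, the Hill operators are constructed in Section 4 and their resolvents are estimated in Section 5. Section 6 gives the normal form. Theorem 2.1 is proved in Section 7, and the remaining statements in Section 8. The Appendix contains the complex WKB analysis.

## 3 Outline of the proof

We work with Fourier coefficients. Away from the thin annulus $|hk|^2=1+O(\varepsilon)$, the operator $A$ has an inverse with an exponentially decaying kernel. Near a resonant direction, the lattice points of the annulus form clusters, one on each near line, and these are at least $\kappa/r$ apart.

Two exponentials therefore compete. The coupling of a cluster to the others is $O(e^{-\kappa/r})$. We show that its resolvent is at most $e^{C\sqrt\beta/r}$ times a power of $1/h$, at distance $h^N$ from its eigenvalues. The two exponents depend on $r$ in the same way, so one smallness condition on $\beta$ decouples all the clusters.

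Beyond the near lines, the Birkhoff normal form is implemented by an operator of norm $e^{C\beta/r_0}$. This is only a power of $1/h$, which allows the two regions to be matched.

The constants below are chosen in the order $\kappa$, $M_0$, $\rho$, $C_0$, $R$, $M$, $\beta_0$, then $N$, $L$, $N'$, and finally $h$. Constants denoted by $C$ are independent of $\beta$, $N$, $L$, $N'$, for small $h$. By $\mathcal L$ we denote a power of $\log(1/h)$, whose exponent may depend on $N'$.

For matrices indexed by subsets of $\mathbf Z^2$ we use the submultiplicative norm
$$\|B\|_*=\sum_ne^{|n|}\sup_k|B_{k+n,k}|.$$
It satisfies $\|1_YB1_{Y'}\|\le e^{-\mathrm{dist}(Y,Y')}\|B\|_*$. The weight $(1+|hD|^2)^{1/2}$ is denoted by $\Lambda$.

## 4 Secular reduction to a Hill equation

Fix a near line, and put $\zeta=z-\eta^2$, so that $|\zeta|\le2r^2$ in $\Omega_2$. Write
$$\partial=hD_s,\qquad q_s=q_1\cdot m/|m|,\qquad\tilde q=q_0+\eta\,q_1\cdot\omega.$$
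We identify $v\in\mathcal H_\Gamma$ with $e^{i\eta t/h}v(s)$ and suppress the exponential. Then
$$A=-h^2\Delta+2\eta hD_t-\zeta+i\varepsilon\mu(\tilde q+q_1\cdot hD).$$

We look for $H=\partial^2+l_1\partial+l_0-\zeta$ and an intertwining operator $S=u_0+u_1\partial$. Here $\mathbf l=(l_0,l_1)$ depends on $s$ only, while $\mathbf u=(u_0,u_1)=(1,0)+\sigma$ is defined on $\mathbf T^2$ and $\langle\sigma\rangle=0$. With $Y=(v,\partial v)^t$ we have
$$\partial Y=\mathbf MY+(0,Hv)^t,\qquad\mathbf M=\begin{pmatrix}0&1\\ \zeta-l_0&-l_1\end{pmatrix},\qquad\mathbf M^2=\zeta-l_0-l_1\mathbf M.$$
Differentiating $Sv=\mathbf uY$ twice, we get
$$ASv=\tilde SHv+FY,\qquad\tilde S=u_0+2(\partial u_1)-l_1u_1+i\varepsilon\mu q_su_1+u_1\partial,\tag{4.1}$$
where
$$F=2\eta hD_t\mathbf u-h^2\Delta\mathbf u+2(\partial\mathbf u)\mathbf M-u_1\partial\mathbf l-l_0\mathbf u-l_1\mathbf u\mathbf M+i\varepsilon\mu\big(\tilde q\mathbf u+q_1\cdot hD\mathbf u+q_s\mathbf u\mathbf M\big).$$

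Put $|u|_\rho=\sum|\hat u(n)|e^{\rho|n|}$, and $|\mathbf u|_\rho=|u_0|_\rho+r|u_1|_\rho$ for row vectors. We take $\mathbf y=2\eta hD_t\sigma-\mathbf l$ as the unknown. The non-zero eigenvalues of $D_t$ have modulus at least $1/|m|$. Hence $\mathbf y$ determines $\mathbf l=-\langle\mathbf y\rangle$ and $\sigma$, with
$$|\mathbf l|_\rho\le|\mathbf y|_\rho,\qquad|\sigma|_\rho\le|m|\,|\mathbf y|_\rho/h.$$
Then $F=\mathbf y+\mathcal R(\mathbf y)$, where
$$\mathcal R=-h^2\Delta\sigma+2(\partial\sigma)\mathbf M-\sigma_1\partial\mathbf l-l_0\sigma-l_1\sigma\mathbf M+i\varepsilon\mu\big(\tilde q\mathbf u+q_1\cdot hD\sigma+q_s\mathbf u\mathbf M\big).$$

Let $\Pi_K$ be the projection onto the frequencies $|n|\le K=\kappa/r$. We solve $\mathbf y=-\Pi_K\mathcal R(\mathbf y)$ in the ball $|\mathbf y|_{\rho+1}\le C_1\varepsilon$ of the range of $\Pi_K$, where $\rho\ge2$ is fixed. On this ball, right multiplication by $\mathbf M$ has norm at most $3r$. Since $h\le r^2$, the first two terms of $\mathcal R$ have Lipschitz constant at most
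$$|m|(h^2K^2+6rhK)/h+O(\beta)\le|m|(\kappa^2+6\kappa)+O(\beta).$$
The other terms have Lipschitz constant $O(\beta)$, and $\mathcal R(0)=O(\varepsilon)$.

Take $\kappa=1/(30\max_\omega|m_\omega|)$. For $C_1$ large and $\beta_0$ small we have a contraction of the ball. Its fixed point is holomorphic in $z$, and
$$F=(1-\Pi_K)\mathcal R,\qquad|F|_0\le C\varepsilon e^{-K}.$$

To identify the solution, let $g$ solve $2\eta hD_tg=-i\varepsilon\mu(\tilde q-\langle\tilde q\rangle)$, $\langle g\rangle=0$, so that $g=O(\beta)$. Consider
$$\mathbf u^0=(e^g/\langle e^g\rangle,0),\qquad\mathbf l^0=(i\varepsilon\mu\langle\tilde q\rangle,0).$$
Substitution gives $F=(O(\varepsilon h),O(\varepsilon))$, which has norm $O(\varepsilon r)$. Truncation by $\Pi_K$ adds only $O(\varepsilon e^{-K})$. The contraction estimate therefore gives $|\mathbf y-\mathbf y^0|_{\rho+1}\le C\varepsilon r$. In particular,
$$|l_1|_{\rho+1}\le C\varepsilon,\qquad|u_1|_{\rho+1}\le C\beta.$$

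The terms in the first component of $F$ that involve $u_1$ or $l_1$ are
$$\big(2\partial u_1-l_1u_1+i\varepsilon\mu q_su_1\big)(\zeta-l_0)-u_1\partial l_0,$$
and they are now $O(\varepsilon r^2)$ in $|\cdot|_\rho$. The remaining terms define a contraction for the first component of $\mathbf y$ alone, of which $(u^0_0,l^0_0)$ is a fixed point up to $O(\varepsilon r^2)$. Thus $|l_0-l^0_0|_\rho\le C\varepsilon r^2$. Since $\mu\langle\tilde q\rangle=V_\omega+O(r^2)$, we have proved the following.

**Proposition 4.1.** *Given $\rho$, for $\beta_0$ small there are operators $H=H_\Gamma$ and $S,\tilde S:\ell^2(\Gamma)\to\ell^2(\mathbf Z^2)$, holomorphic in $z\in\Omega_2$, such that (2.3) holds in the norm $|\cdot|_\rho$, and*
$$1_\Gamma S=1,\qquad\|(S-1)\Lambda^{-1}\|_*+\|(\tilde S-1)\Lambda^{-1}\|_*\le C\beta,\qquad\|(AS-\tilde SH)\Lambda^{-1}\|\le e^{-\kappa/r}.$$

## 5 Pseudospectral bounds for the Hill operators

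Conjugate $H$ by the bounded factor $\exp\big(\frac i{2h}\int_0^sl_1\big)$, and put $w=\zeta/\varepsilon$. The equation $Hv=0$ becomes
$$\tilde h^2v''=(iV-w+\tilde h^2W)v,\qquad v(s+T)=e^{i\vartheta}v(s),\qquad\vartheta=Tk_s+\frac1{2h}\int_0^Tl_1\,ds.\tag{5.1}$$
Here $\tilde h^2W=O(r^2)$ for $|\mathrm{Im}\,s|<\rho$. When $w$ is bounded we have $r^2=O(h)$, and so $W=O(\beta)$.

Let $\mathcal D$ be the trace of the monodromy matrix $\mathcal M$, and put
$$f=\mathcal D-2\cos\vartheta=-e^{-i\vartheta}\det(\mathcal M-e^{i\vartheta}).$$
The Cauchy problem reduces $H$ to $\mathcal M-e^{i\vartheta}$. The eigenvalues of $H$ are therefore the zeros of $f$, with the same multiplicities; see [SZ].

Consider first $|w|\ge M_0-1$, where $M_0$ is large, depending only on $V$. Put
$$g=(w-iV-\tilde h^2W)^{1/2},\qquad\phi=\tilde h^{-1}\int_0^Tg\,ds.$$
The map $y=(T/\tilde h\phi)\int_0^sg$ is close to the identity for $|\mathrm{Im}\,s|<1$, $|\mathrm{Re}\,s|<2T$, and it commutes with translation by $T$. It transforms (5.1) into $u''+((\phi/T)^2+O(1))u=0$. Integrating along real $y$, we get
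$$f=2\cos\phi-2\cos\vartheta+O(e^{|\mathrm{Im}\,\phi|}/|\phi|),\qquad|\phi|\asymp|w|^{1/2}/\tilde h.\tag{5.2}$$

For $z\in\Omega_{7/4}$, the Cauchy inequalities give $|\partial_z\phi|\asymp1/(h|\zeta|^{1/2})$ and $\partial_z\vartheta=O(\beta/h)$. Thus $\phi$ is a local coordinate, and $\vartheta$ varies by $o(1)$ on $\phi$-discs of fixed radius. On such a disc, with center $\phi_0$, the function $e^{-|\mathrm{Im}\,\phi_0|}f$ approaches a compact family of non-zero functions $c_1e^{i\phi}+c_2e^{-i\phi}+c_3$. Their zeros are at most double. It follows that $|f|\ge h^{2N}/C$ at distance $\ge h^N$ from the zeros in the $z$-plane.

For $|w|\le M_0$ we apply Proposition A.1, which fixes the value of $\rho$. By (2.1), $h^N$ is bounded below by a power of $\tilde h$. We obtain $|f|\ge e^{-C/\tilde h}$ at distance $\ge h^N$ from the zeros.

Now assume that $|\mathrm{Im}\,w|\le C$ and $\mathrm{Re}\,w\ge-C$. Gronwall's inequality for $|\tilde hv'|^2+(1+|\mathrm{Re}\,w|)|v|^2$ bounds the transfer matrices over real intervals of length $\le T$ by
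$$h^{-C}\exp\Big(\frac C{\tilde h(1+|w|)^{1/2}}\Big).$$
Since $r^2\le|\zeta|+3h\le3(\varepsilon+|\zeta|)/\beta$, we have
$$\frac1{\tilde h(1+|w|)^{1/2}}=\frac\beta{(\varepsilon+|\zeta|)^{1/2}}\le\frac{\sqrt{3\beta}}r.$$
To solve $Hv=v_0$, we solve the Cauchy problem and correct the boundary condition by Cramer's rule. Together with the two lower bounds on $f$, this gives the following estimate.

**Proposition 5.1.** *Let $z\in\Omega_{7/4}$ satisfy $|\mathrm{Im}\,z|\le C\varepsilon$ and $\mathrm{Re}\,z\ge\eta^2-C\varepsilon$. If $z$ is at distance $\ge h^N$ from the eigenvalues of $H_\Gamma$, then*
$$\|H_\Gamma(z)^{-1}\|\le h^{-2N-C}e^{C\sqrt\beta/r}.$$

## 6 Quantum normal form away from the resonant tori

We quantize $b=\sum b_n(\xi)e^{in\cdot x}$ as the matrix $B_{k+n,k}=b_n(hk)$. Let $\mathcal S$ be the class of such symbols, holomorphic in $z$, with the following properties:

- the frequencies $n$ lie in a finite set independent of $h$;
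- the $b_n$ are supported within $O(h)$ of $\{1/2\le|\xi|\le3/2\}$;
- each $\xi$-derivative of $b_n$ is bounded by a power of $\log(1/h)$.

The composition formula $(b\#c)_n(\xi)=\sum_{n'+n''=n}b_{n'}(\xi+hn'')c_{n''}(\xi)$ shows that $[\mathcal S,\mathcal S]$ and $[q,\mathcal S]$ are contained in $h\mathcal S$.

Take $\chi\in C_0^\infty((-1/4,1/4);[0,1])$ equal to $1$ on $[-1/8,1/8]$. Put $\chi_0=1$, and $\chi_n(\xi)=\chi(n\cdot\xi/(r_0|n|))$ for $n\ne0$. Given $b\in\mathcal S$, the cohomological equation
$$h^{-1}[-h^2\Delta,g]+b=\sum_n\chi_nb_ne^{in\cdot x}$$
has the solution $g\in\mathcal S$ given by $g_0=0$ and $g_n=-(1-\chi_n)b_n/(2n\cdot\xi+h|n|^2)$.

Let $\psi(\xi)\in\mathcal S$ be a fixed cutoff, equal to $1$ near the unit circle. Starting from $b^{(1)}=i\mu q\psi$, we solve this equation successively and put $G=h^{-1}\sum_{j=1}^{N'}\varepsilon^jg^{(j)}$. Each commutator with $G$ gains a factor $\varepsilon$. Taylor's formula gives
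$$e^{-G}Ae^G=A^{\rm nf}+i\varepsilon\mu q(1-\psi)+R',\qquad A^{\rm nf}=-h^2\Delta-z+\sum_{j=1}^{N'}\varepsilon^j\sum_n\chi_nb_n^{(j)}e^{in\cdot x},\tag{6.1}$$
with $b^{(j)}\in\mathcal S$ and $\|R'\|_*\le e^{2\|G\|_*}\varepsilon^{N'+1}\mathcal L$. Moreover,
$$\|G\|_*\le C\beta/r_0,\tag{6.2}$$
so that $e^{\|G\|_*}\le h^{-C\beta L}$. We choose $N'$ so large that $\|R'\|_*\le h^L$.

For $0\le\tau\le1$ put $A_\tau=e^{-\tau G}Ae^{\tau G}$. For $1\le\tau\le2$, let $A_\tau$ interpolate linearly between $A_1$ and $A_2=A^{\rm nf}$. The same Taylor expansion shows that
$$\|(A_\tau+h^2\Delta+z)\Lambda^{-1}\|_*\le C\varepsilon,\qquad0\le\tau\le2.\tag{6.3}$$

A non-zero entry of $A^{\rm nf}$ from $k$ to $k+n$, $n\neq0$, requires both $hk$ and $h(k+n)$ to lie in the zone $|n\cdot\xi|\le r_0|n|/3$. Near the unit circle, the zones of the finitely many directions that occur are disjoint for small $h$. There, $A^{\rm nf}$ is a direct sum of blocks. Each block is either a single point, or the intersection of the zone of $n$ with a lattice line parallel to $n$.

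Let $\mathcal B$ be the union of the blocks that contain a point $k$ with $||hk|^2-1|\le3h$ lying on no near line. Let $A_{\mathcal B}$ be the restriction of $A^{\rm nf}$ to $\mathcal B$.

Such a point satisfies $|hk\cdot m_\omega|\ge r_0|m_\omega|/2$ for every resonant $\omega$. Hence $\mathcal B$ meets neither the zones of the resonant directions nor the near lines, and the off-diagonal terms with $j=1$ in (6.1) vanish on $\mathcal B$. The frequencies of $b^{(2)}$ lie in a finite set depending only on $q$, and $b^{(2)}$ is bounded at a fixed distance from the resonant directions. The off-diagonal part of $A_{\mathcal B}$ therefore has norm at most $C\varepsilon^2=C\beta^2h^2$.

**Proposition 6.1.** *If $z\in\Omega_{7/4}$ is at distance $\ge h^N$ from the eigenvalues of $A_{\mathcal B}$, with $N\ge3$, then $\|A_{\mathcal B}(z)^{-1}\|\le h^{-2N}$.*

*Proof.* Consider one block, with diagonal entries $d_k(z)$. We have $\partial_zd_k=-1+o(1)$. The second differences of $\mathrm{Re}\,d_k$ along the block are at least $2h^2-o(h^2)$. By convexity, for a given $z'$ at most two sites satisfy $|d_k(z')|\le h^2/5$.

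For $|z-z'|\le h^2/10$, the restriction of the block to the other sites has an inverse of norm $O(h^{-2})$. The Schur complement on the exceptional sites is $\mathrm{diag}(d_k(z))+O(\beta^2h^2)$. Divide it by $h^2$. By Rouché's theorem, its determinant on a smaller disc is the product of at most two factors $(z-z_j)/h^2$ and a function bounded away from zero. The inverse of the block at $z'$ thus has norm at most $Ch^{-2}(h^2/h^N)^2$. ∎

## 7 The global Grushin problem

Call a family *admissible* if it has the form $-h^2\Delta-z+B(z)$ with $\|B\Lambda^{-1}\|_*\le C_0\varepsilon$. By (2.3) and (6.3), we can choose $C_0$ so that the $A_\tau$, the $H_\Gamma$ and $A_{\mathcal B}$ are admissible. A Neumann series shows that admissible families are invertible for $|\mathrm{Im}\,z|\ge R\varepsilon/2$, if $R$ is large.

Fix a real $z_0\in\Omega_{3/2}$, and let $|z-z_0|\le R\varepsilon$. Put
$$X=\{k;\ ||hk|^2-z_0|\le M\varepsilon\},\qquad\Pi=1_X.$$
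For $M$ large, the restriction $A_c$ of an admissible $A$ to the complement of $X$ is invertible, with $\|\Lambda A_c^{-1}\|_*\le C/(M\varepsilon)$. Extend $A_c^{-1}$ by zero, and put
$$E_+=\Pi-A_c^{-1}B\Pi,\qquad E_-=\Pi-\Pi BA_c^{-1},\qquad E=\Pi AE_+.$$
Then $\|\Lambda E_+\|_*+\|E_-\|_*+\varepsilon^{-1}\|E\|_*\le C$, and
$$AE_+=E,\qquad E_-A=E\Pi,\qquad u=E_+\Pi u+A_c^{-1}Au,\qquad E^{-1}=\Pi A^{-1}\Pi.\tag{7.1}$$
The last identity holds when either side exists. The eigenvalues of $A$ in the disc are the zeros of $\det E$, with multiplicities [SZ]. We write $E^\tau$ and $E^\Gamma$ for the matrices associated with $A_\tau$ and $H_\Gamma$, so that $E=E^0$.

Put $X_\Gamma=X\cap\Gamma$, and let $X_\infty=X\cap\mathcal B$ be the rest of $X$. If $k\in X_\Gamma$, then $|hk_s|\le2r$. If in addition $k+n\notin\Gamma$ and $|n|\le\kappa/r$, then
$$\big||h(k+n)|^2-|hk|^2\big|\ge\frac{2\eta h}{|m|}-4hr|n|-h^2|n|^2\ge\frac h{|m|}>2M\varepsilon,$$
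provided that $\beta_0$ is small. Hence
$$\mathrm{dist}(X_\Gamma,X\setminus X_\Gamma)\ge\kappa/r,\qquad\mathrm{dist}(X_\infty,X\setminus X_\infty)\ge d:=\kappa/(2r_0).\tag{7.2}$$

**The near lines.** Multiply the relation $AS=\tilde SH+(AS-\tilde SH)$ by $E_-$ on the left and by $E_+^\Gamma$ on the right. Proposition 4.1 and (7.1) give
$$E\,\Pi SE_+^\Gamma=E_-\tilde SE^\Gamma+O(e^{-\kappa/r}).$$
Since $1_\Gamma S=1$, it follows from (7.2) that $\Pi SE_+^\Gamma=1_{X_\Gamma}+O(e^{-\kappa/r})$. The rows of $E1_{X_\Gamma}$ outside $X_\Gamma$ are $O(e^{-\kappa/r})$, again by (7.2). Therefore
$$E1_{X_\Gamma}=U_\Gamma E^\Gamma+O(e^{-\kappa/r}),\qquad U_\Gamma=1_{X_\Gamma}E_-\tilde S1_{X_\Gamma}=1+O(\beta).\tag{7.3}$$
In particular, $U_\Gamma$ is holomorphic and invertible.

**The remaining region.** Let $E_\infty^\tau$ be the diagonal block of $E^\tau$ on $X_\infty$. We claim that if $z$ is at distance $\ge h^N$ from the eigenvalues of $A_{\mathcal B}$, and $L$ is large, then
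$$\|(E_\infty^\tau)^{-1}\|\le Ch^{-2N}e^{C\beta/r_0},\qquad0\le\tau\le2.\tag{7.4}$$

The matrix $E_\infty^2$ is the Schur complement of $A_{\mathcal B}$, so Proposition 6.1 bounds its inverse by $h^{-2N}$. For $1\le\tau\le2$,
$$E^\tau-E^2=E_-^\tau(A_\tau-A_2)E_+^2=O(h^L),$$
because $(1-\psi)E_+^2=O(e^{-1/Ch})$. The inverse of $E_\infty^\tau$ is then bounded by $2h^{-2N}$.

Now let $0\le\tau\le1$ and $v\in\ell^2(X_\infty)$. Put $u=e^{-(1-\tau)G}E_+^\tau v$ and $\Theta=e^{\|G\|_*}$. Then $A_1u=e^{-(1-\tau)G}E^\tau v$, and by (7.2),
$$\|A_1u\|\le C\Theta\big(\|E_\infty^\tau v\|+e^{-d}\|v\|\big),\qquad\|1_{X\setminus X_\infty}u\|\le C\Theta e^{-d}\|v\|.$$
We estimate $1_{X_\infty}u$ from $E^1\Pi u=E_-^1A_1u$, using the case $\tau=1$, and then $u$ from the third identity in (7.1). This gives
$$\|v\|\le\Theta\|u\|\le Ch^{-2N}\Theta^2\big(\|E_\infty^\tau v\|+e^{-d}\|v\|\big).$$
By (6.2), $\Theta^2e^{-d}\le h^{\kappa L/4}$ when $\beta_0$ is small. For large $L$ the last term is absorbed, and (7.4) follows.

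**End of the proof of Theorem 2.1.** Consider the block diagonal matrix
$$E^\sharp=\Big(\bigoplus_\Gamma U_\Gamma E^\Gamma\Big)\oplus E^0_\infty.$$
Let $\mathcal U$ be the union of the discs of radius $h^N$ around the eigenvalues in $\Omega_{7/4}$ of $A_{\mathcal B}$ and of the $H_\Gamma$. Let $z\notin\mathcal U$.

If $X_\Gamma$ is empty, then $H_\Gamma$ has no eigenvalues in the disc $|z-z_0|\le R\varepsilon$. Otherwise Proposition 5.1 applies, and $\|(E^\Gamma)^{-1}\|\le\|H_\Gamma^{-1}\|$. We sum over the $O(1/h)$ column blocks, using (7.2), (7.3) and (7.4):
$$\|(E-E^\sharp)(E^\sharp)^{-1}\|\le h^{-2N-C}\Big(\sum_\Gamma e^{(C\sqrt\beta-\kappa)/r}+e^{C\beta/r_0-d}\Big)\le h^{-2N-C+\kappa L/4}.$$
The last inequality uses $C\sqrt{\beta_0}\le\kappa/2$ and $r\le2r_0$. For large $L$ the right hand side is less than $1/2$. Thus $A$ has no eigenvalues in $\Omega_{5/4}\setminus\mathcal U$.

The zero counts in Sections 5 and 6 and in Proposition A.1 show that $\mathcal U$ consists of at most $h^{-5}$ discs. For $N\ge8$, each component of $\mathcal U$ meeting $\Omega_{9/8}$ has diameter at most $2h^{N-5}\ll\varepsilon$. It is therefore contained in one of the discs $|z-z_0|<R\varepsilon$.

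By Rouché's theorem, $\det E$ and $\det E^\sharp$ have equally many zeros in this component. By (7.4) and continuity in $\tau$, the same is true of $\det E^0_\infty$ and $\det E_\infty^2$. The component therefore contains as many eigenvalues of $A$ as of $A_{\mathcal B}$ and the $H_\Gamma$ together. Since $N$ is arbitrary, Theorem 2.1 follows. ∎

## 8 The legs and the damped wave equation

*Proof of Theorem 2.2.* The regularity assertions in (i), the statement (ii) for $|w|\le M_0$, and (2.4) are contained in Proposition A.1. Part (iv) is (5.2), which forces $\mathrm{Im}\,\phi=O(1)$ at the zeros.

Formula (5.2) also holds for $W=0$, and in that case Proposition A.1 applies for all $w$. Hence
$$\Phi(w)=\Big|\mathrm{Im}\int_0^T\sqrt{w-iV}\,ds\Big|,\qquad|w|\ge M_0-1.$$
By (5.2), $\tilde h\log|f|$ is locally bounded above in this region and converges to $\Phi$ locally uniformly off the curve $\Phi=0$. This gives (ii) there.

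When $\mathrm{Im}\,w<\min V$, the real axis is progressive in the sense of the Appendix. Applying (A.2) along it in both directions gives $\Phi=\mathrm{Re}\int_0^T\sqrt{iV-w}\,ds$. The gradient of this function is unbounded as $w\to i\min V$, so $i\min V\in\Sigma$. The maximum is treated in the same way.

Finally, suppose that exactly two sequences are maximal at $w_0$ and that $\Phi(w_0)>0$. By the discussion following (A.5), they differ on a single proper interval $I$. Near $w_0$, equation (2.4) then reduces to $e^{2Z_I/\tilde h}=-1+O(\tilde h)$. Rouché's theorem gives $w=w_k+O(\tilde h^2)$, which is (2.5) since $\varepsilon\tilde h^2=h^2$. ∎

*Proof of Corollary 2.3.* Put
$$h=1/\lambda,\qquad\varepsilon=\beta h,\qquad z=h^2(\tau^2-2ia_0\tau),\qquad\mu=h\tau.$$
Then $h^2(-\Delta+2i\tau a-\tau^2)=A(z)$. The eigenvalues with $|\mathrm{Re}\,\tau-\lambda|\le1/4$ satisfy $\min a\le\mathrm{Im}\,\tau\le\max a$. They correspond to points of $\Omega_1$, and
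$$\mathrm{Im}\,z/\varepsilon=2(\mathrm{Im}\,\tau-a_0)/\beta+O(h).$$

Since $\bar q=0$, the eigenvalues of $A_{\mathcal B}$ satisfy $\mathrm{Im}\,z=o(\varepsilon)$. By (iv), the Hill eigenvalues with large $w$ satisfy $\mathrm{Im}\,w=O(1/|w|+r/\beta)$. Only bounded $w$ therefore contribute to the sum. On the line $\eta=hj/|m|$, they give
$$\tau=j/|m|+ia_0+\beta w/2+O(h).$$

Now take a continuous partition of unity in $\mathrm{Re}\,\tau$, by translates of a function supported in $[-1/4,1/4]$, and apply (ii) to each piece. Since $1/\tilde h=\sqrt{\beta\lambda}$, the line numbered $j$ contributes
$$\sqrt{\beta j/|m|}\,\Big(\int\varphi(\mathrm{Im}\,w)\,d\nu_\omega+o(1)\Big).$$
Summing over $j\le|m|\lambda+O(1)$ and over $\omega$ completes the proof. ∎

## A Hill's equation with an imaginary potential

Let $V$ be a real trigonometric polynomial of period $T$ and degree $d\ge1$ satisfying (2.2), and put $Q=iV-w$. Consider
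$$\tilde h^2v''=(Q+\tilde h^2W)v.\tag{A.1}$$
We assume that $W$ is $T$-periodic in $s$, holomorphic and uniformly bounded for $|\mathrm{Im}\,s|<\rho$, $|w-w_1|<10$, where $|w_1|\le M_0$. Let $f=\mathcal D-2\cos\vartheta$ as in Section 5, with $\vartheta$ holomorphic and $\mathrm{Im}\,\vartheta$ bounded.

A path is *progressive* if $Q\dot s^2\notin(-\infty,0]$ along it. We then choose the branch with $\mathrm{Re}(\sqrt Q\,\dot s)>0$. Two classical facts will be used.

The first is the Liouville–Green estimate [Ol, Chapter 6, Theorem 11.1]. Consider a progressive path of bounded length from $p$, on which $|Q|\ge b\ge\tilde h^{1/5}$. The solution with the same Cauchy data at $p$ as $v_0=Q^{-1/4}\exp(\tilde h^{-1}\int_p\sqrt Q)$ satisfies
$$v=v_0\big(1+O(\tilde hb^{-5/2})\big),\qquad\tilde hv'=\sqrt Q\,v_0\big(1+O(\tilde hb^{-5/2})\big).\tag{A.2}$$

The second concerns the trajectories $\mathrm{Im}(e^{-i\theta}\sqrt Q\,ds)=0$ on the cylinder $\mathbf C/T\mathbf Z$ [St, §§7–11], [BS, §3]. For all but countably many $\theta$, no trajectory has zeros of $Q$ at both ends. The trajectories issuing from the zeros then tend to infinity, along $d$ asymptotic directions at each end of the cylinder. They cut the cylinder into finitely many domains, which are strips or half-planes in the coordinate $\int\sqrt Q$.

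### Triangulations

Fix $w_0$ and such a $\theta$ with $|\theta|<\pi/8$, and choose one trajectory in each strip and each half-plane. If $w_0$ is not a critical value, these are the edges of a triangulation with one zero in each triangle. The vertices are the asymptotic directions.

Each direction has a neighborhood that is a half-plane in the coordinate $\int\sqrt Q$. We may thus replace the direction by a distant point $p$, and let all its edges end at $p$ while remaining progressive. They stay progressive for $w$ near $w_0$.

If $w_0$ is a critical value, one cell is a quadrilateral containing the double zero. Each pair of opposite trajectories from that zero forms a smooth diagonal $s(u)$, on which we can arrange that
$$Q\dot s^2=e^{2i\theta}u^2-(w-w_0)\dot s^2$$
near $u=0$. The two diagonals have opposite values of $\dot s(0)^2$. Choose the one for which $\mathrm{Re}\big(e^{-2i\theta}(w-w_0)\dot s(0)^2\big)\le0$. For $w\ne w_0$ near $w_0$, it is progressive, it satisfies $|Q|\ge|w-w_0|/C$, and it separates the two nearby zeros. The same holds in a slightly larger sector.

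We have covered the non-critical $w$ with $|w|\le M_0+10$ by finitely many discs and sectors, each carrying a triangulation with progressive edges. We take $\rho$ so large that all the edges lie in $|\mathrm{Im}\,s|<\rho$. Let $b$ be the distance from $w$ to the critical values, truncated at $1$, and assume that $b\ge\tilde h^{1/5}$.

### The trace formula

Lift the triangulation to $\mathbf C$. The edges joining the two ends form a periodic sequence $\gamma_j$, $j\in\mathbf Z$, with some period $n$. The edges $\gamma_{j-1}$ and $\gamma_j$ bound a triangle, which contains a zero $a_j$. They share either their lower or their upper vertex, and we call $j$ *lower* or *upper* accordingly. Both cases occur. Put
$$Z_j=\int_{a_j}^{a_{j+1}}\sqrt Q\,ds,$$
integrating across $\gamma_j$ with the branch that is progressive downward along $\gamma_j$.

At each vertex $p$, let $\psi_p$ be the solution in (A.2) that grows along the edges leaving $p$, normalized by $\psi_p(p)=1$. For an edge from $p$ to $p'$, (A.2) gives the Wronskian
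$$[p,p']=\tilde h(\psi_p'\psi_{p'}-\psi_p\psi_{p'}')=2Q^{1/4}(p)Q^{1/4}(p')\,e^{\int_p^{p'}\sqrt Q/\tilde h}\big(1+O(\tilde hb^{-5/2})\big).$$

Let $1,2,3,4$ be the vertices of the quadrilateral around $\gamma_j$, in cyclic order. Here $2$ and $4$ are the lower and upper ends of $\gamma_j$, and $1$ belongs to the triangle of $a_j$. Continue $Q^{1/4}$ around the boundary. Its square is alternately the progressive branch and its negative. After one turn $Q^{1/4}$ changes sign, since two zeros are enclosed. The fourth roots then cancel, and we find
$$x_j:=\frac{[1,2][3,4]}{[2,3][1,4]}=e^{2Z_j/\tilde h}\big(1+O(\tilde hb^{-5/2})\big).\tag{A.3}$$

In each triangle, rescale the three solutions so that the one at the new vertex is the sum of the other two. The basis (lower, upper) attached to $\gamma_{j-1}$ passes into that of $\gamma_j$ through the matrix
$$J_j=\begin{pmatrix}1&1\\0&1\end{pmatrix}\ \text{ if $j$ is lower},\qquad J_j=\begin{pmatrix}1&0\\1&1\end{pmatrix}\ \text{ if $j$ is upper}.$$
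The two normalizations on $\gamma_j$ differ by a matrix $\mathrm{diag}(c,c')$. If $(\psi_2,\psi_4)$ is the first of them, then $\psi_1=\pm(\psi_2-\psi_4)$ and $\psi_3=c\psi_2+c'\psi_4$, whence $x_j=c/c'$. The monodromy has determinant one, so we obtain the exact formula
$$\mathcal D=\pm\,\mathrm{tr}\prod_{j=1}^nJ_j\,\mathrm{diag}(x_j^{1/2},x_j^{-1/2})=\pm\sum_{e\in\mathcal E}\prod_{j=1}^nx_j^{e_j/2}.\tag{A.4}$$
Here $\mathcal E$ consists of the $n$-periodic sign sequences with $e_{j-1}\ge e_j$ for lower $j$ and $e_{j-1}\le e_j$ for upper $j$. Put
$$\Psi(w)=\max_{e\in\mathcal E}\mathrm{Re}\sum_je_jZ_j(w).\tag{A.5}$$

Let $e,e'\in\mathcal E$, and let $I$ be a maximal cyclic interval on which they differ. The constraints force $e$ to be constant on $I$, and reversing $e$ on $I$ alone gives an element of $\mathcal E$. This changes the sum in (A.5) by $\pm2Z_I$, where $Z_I=\sum_{j\in I}Z_j$.

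Consequently, if $|\mathrm{Re}\,Z_I|\ge c$ for every cyclic interval $I$, including the full period, then the maximizer is unique, with a gap of at least $2c$. Also $\Psi\ge c$, because both constant sequences belong to $\mathcal E$.

### The actions are not constant

For a proper interval, $2Z_I$ is the period of $y\,ds$ on the curve $y^2=Q$ over the lift of an arc joining two distinct zeros. For the full period, $Z_I$ is the period over one lift of a simple closed curve which has zeros on both sides.

Suppose that such a period is constant in $w$. The vanishing period at a critical value is not identically zero. By the Picard–Lefschetz formula, our cycle therefore has intersection number zero with every vanishing cycle.

By (2.2), each vanishing cycle of a generating system of loops lies over an arc joining two zeros, and the loop transposes these zeros. The transpositions act transitively on the $2d$ zeros, since the cylinder is connected. In the case of the closed curve, some vanishing arc thus joins its two sides. In the case of an arc and $d\ge2$, some vanishing arc shares exactly one endpoint with it. Either way the intersection number is odd, a contradiction.

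In the remaining case $d=1$, the curve is elliptic, the form $ds/y$ is holomorphic and the cycle is non-trivial. Hence $Z_I'\ne0$.

In a sector at a critical value $w_0$, we have $Z_j=g_1+g_2\log(w-w_0)$, with $g_1,g_2$ holomorphic and $g_2(w_0)=0$. The $Z_j$ are thus Hölder continuous of exponent $1/2$. After shrinking the discs and sectors, there is a finite set $Y$ such that
$$|Z_I'|\ge\mathrm{dist}(w,Y)^C/C,\qquad|Z_I''|\le C/\mathrm{dist}(w,Y).$$
Remove small discs around $Y$ and cover the rest by discs on which $Z_I$ is nearly affine. This shows that the area of $\{|\mathrm{Re}\,Z_I|\le c\}$ is bounded by a positive power of $c$, for small $c$.

We take $c=\tilde h^{1/2}$ and use (A.3) and (A.4). For some $\alpha\in(0,1/5)$, we get
$$\log|f|=\Psi/\tilde h+O(1)\quad\text{outside a set of area }O(\tilde h^{3\alpha}).\tag{A.6}$$
The corresponding upper bound holds wherever $b\ge\tilde h^{1/5}$. The maximum principle then gives
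$$\log|f|\le\Psi/\tilde h+O(\tilde h^{-9/10})\quad\text{everywhere}.\tag{A.7}$$

### Identification of $\Psi$

Taking $W=0$ in (A.6), we see that $\Psi$ does not depend on the triangulation. It is Hölder continuous and subharmonic on $\mathbf C$.

Gronwall's inequality for $(v,\tilde hv'/\sqrt Q)$ along a closed curve $\gamma$ avoiding the zeros gives
$$\tilde h\log|\mathcal D|\le\int_\gamma|\mathrm{Re}(\sqrt Q\,ds)|+o(1).$$
Thus $\Psi\le\Phi$ on a dense set. Since $\Phi$ is upper semicontinuous, this holds at all non-critical points.

Conversely, use the triangulation constructed at the non-critical point $w_0$. Choose a point on the trajectory from each $a_j$ to the shared vertex, and join these points by segments in the strips. The integral in (1.2) equals $\sum|\mathrm{Re}\,Z_j+y_{j+1}-y_j|$, where the $y_j$ are arbitrary, subject to $y_j\ge0$ for lower $j$ and $y_j\le0$ for upper $j$.

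By linear programming duality, the minimum of this sum is the maximum of $\sum e_j\mathrm{Re}\,Z_j$ over those $e\in[-1,1]^n$ that satisfy the inequalities defining $\mathcal E$. The vertices of that polytope form $\mathcal E$. Hence $\Phi=\Psi$.

**Proposition A.1.** *The function $\Phi$ is given locally by (A.5) and is continuous and subharmonic. If $\rho$ is large enough, depending on $V$ and $M_0$, then the following holds in $|w-w_1|\le1$.*

(a) *Away from the critical values, $\mathcal D$ is given by (A.3) and (A.4), and $\Sigma$ is contained in the union of the sets $\mathrm{Re}\,Z_I=0$.*

(b) *The counting measure of the zeros of $f$, multiplied by $\tilde h$, converges to $\Delta\Phi/2\pi$. For small $\tilde h$ there are no zeros in a given compact set disjoint from $\Sigma$.*

(c) *There is a constant $C$ such that, for every fixed $k$ and all small $\tilde h$, we have $|f|\ge e^{-C/\tilde h}$ at distance $\ge\tilde h^k$ from the zeros.*

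*Proof.* The first assertion and (a) have been established. By (A.6) and (A.7), the subharmonic functions $\tilde h\log|f|$ converge to $\Phi$ in $L^1_{\rm loc}$. This gives the convergence in (b).

Suppose that $\Phi$ is harmonic near a non-critical $w_0$. By the minimum principle, any $e$ that is maximal at $w_0$ is maximal nearby. Since no $Z_I$ is constant, the maximizer is unique and $\Phi(w_0)>0$. Thus $\log|f|=\Phi/\tilde h+o(1)$ near $w_0$. If $w_0\notin\Sigma$ is a critical value, the same formula holds on a small annulus around it, and Jensen's formula excludes zeros inside. This proves (b).

For (c), let $\tilde h^\alpha\le\varsigma\le1$. Every disc of radius $\varsigma$ contains a point where (A.6) holds. Apply Jensen's formula at that point, using (A.7) and the Hölder continuity of $\Phi$. We find that the disc contains at most $C\varsigma^{1/2}/\tilde h$ zeros.

Factoring out the zeros $w_j$ with $|w_j-w|<1$ and applying Harnack's inequality, we get
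$$\log|f(w)|\ge-\frac C{\tilde h}-\sum_j\log\frac1{|w-w_j|}.$$
By a dyadic decomposition, the zeros at distance at least $\tilde h^\alpha$ contribute $O(1/\tilde h)$ to the sum. The others contribute at most $Ck\,\tilde h^{\alpha/2-1}\log(1/\tilde h)=o(1/\tilde h)$. ∎

## References

[Al] D. Allegretti, *Voros symbols as cluster coordinates*, arXiv:1802.05479.

[An] N. Anantharaman, *Spectral deviations for the damped wave equation*, Geom. Funct. Anal. **20** (2010).

[ABM] V. Arnaiz, J.-F. Bony, and L. Michel, *Semiclassical Schrödinger operators with purely imaginary potential*, arXiv:2607.07301.

[AL] M. Asch and G. Lebeau, *The spectrum of the damped wave operator for a bounded domain in $\mathbf R^2$*, Experiment. Math. **12** (2003).

[BS] T. Bridgeland and I. Smith, *Quadratic differentials as stability conditions*, Publ. Math. IHÉS **121** (2015).

[FKT] J. Feldman, H. Knörrer, and E. Trubowitz, *Perturbatively unstable eigenvalues of a periodic Schrödinger operator*, Comment. Math. Helv. **66** (1991).

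[FG] V. Fock and A. Goncharov, *Moduli spaces of local systems and higher Teichmüller theory*, Publ. Math. IHÉS **103** (2006).

[GMN] D. Gaiotto, G. Moore, and A. Neitzke, *Wall-crossing, Hitchin systems, and the WKB approximation*, Adv. Math. **234** (2013).

[GS] S. Galtsev and A. Shafarevich, *Quantized Riemann surfaces and semiclassical spectral series for a nonselfadjoint Schrödinger operator with periodic coefficients*, Theoret. and Math. Phys. **148** (2006).

[HS1] M. Hitrik and J. Sjöstrand, *Rational invariant tori, phase space tunneling, and spectra for non-selfadjoint operators in dimension 2*, Ann. Sci. ENS **41** (2008).

[HS2] M. Hitrik and J. Sjöstrand, *Diophantine tori and Weyl laws for non-selfadjoint operators in dimension two*, Comm. Math. Phys. **314** (2012).

[HS3] M. Hitrik and J. Sjöstrand, *Rational invariant tori and band edge spectra for non-selfadjoint operators*, arXiv:1502.06138.

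[HSV] M. Hitrik, J. Sjöstrand, and S. Vũ Ngọc, *Diophantine tori and spectral asymptotics for non-selfadjoint operators*, Amer. J. Math. **129** (2007).

[HZ] M. Hitrik and M. Zworski, *Overdamped QNM for Schwarzschild black holes*, arXiv:2406.15924.

[KO] F. Klopp and I. Oltman, *The spectrum of the discrete Mathieu operator with nonreal coupling*, arXiv:2610.27487.

[Le] G. Lebeau, *Équation des ondes amorties*, Math. Phys. Stud. **19**, Kluwer, 1996.

[Ne] A. Neishtadt, *The separation of motions in systems with rapidly rotating phase*, J. Appl. Math. Mech. **48** (1984).

[Ol] F. W. J. Olver, *Asymptotics and special functions*, Academic Press, 1974.

[PS] L. Parnovski and A. Sobolev, *Bethe–Sommerfeld conjecture for periodic operators with strong perturbations*, Invent. Math. **181** (2010).

[ST] A. Shkalikov and S. Tumanov, *The limit spectral graph in the semi-classical approximation for the Sturm–Liouville problem with a complex polynomial potential*, arXiv:1603.08905.

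[Sj] J. Sjöstrand, *Asymptotic distribution of eigenfrequencies for damped wave equations*, Publ. RIMS **36** (2000).

[SZ] J. Sjöstrand and M. Zworski, *Elementary linear algebra for advanced spectral problems*, Ann. Inst. Fourier **57** (2007).

[St] K. Strebel, *Quadratic differentials*, Springer, 1984.

[Ve] O. Veliev, *Perturbation theory for the multidimensional Schrödinger operator with a periodic potential*, arXiv:math-ph/0504023.
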